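\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tM}{\widetilde M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
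\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\LARGE\bf Exceptional weights and sharp vanishing theorems
for LCK manifolds with potential\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A locally conformally K\"ahler (LCK) manifold carries a family of flat
line bundles $L_\alpha$, $\alpha\in\C$, the powers of its weight bundle.
On a compact LCK $n$-fold $M$ with proper potential, the groups
$H^q(M,\Omega^p\otimes L_\alpha)$ are known to vanish for $\alpha$ outside
an unspecified discrete set. We determine this set in terms of the
contraction which defines $M$. We also prove a vanishing theorem with no
exceptional weights and no properness assumption: if $\Re\alpha>0$, the
groups vanish for $q>\kappa(L_\alpha)+1$, where $\kappa$ is the Iitaka
dimension, and for $p+q>n+1$. All the remaining bidegrees occur. The first
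bound extends to irreducible flat bundles of any rank. As an application,
we compute the weighted Bott--Chern numbers and give a necessary and
sufficient condition for the weighted $dd^c$-lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds and generic vanishing}

A Hermitian form $\omega$ on a complex manifold $M$ is {\bf locally
conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed
1-form $\theta$, {\bf the Lee form}. For $\alpha\in\C$, let $L_\alpha$ be
the trivial line bundle with the flat connection
$d_{\alpha\theta}=d-\alpha\theta$. Thus $L_1$ is {\bf the weight bundle}.
One says that $M$ is {\bf LCK with potential} if
$\omega=d_\theta d^c_\theta\psi$ for some $\psi>0$. This means that,
wherever $\theta=df$, the function $e^{-f}\psi$ is a potential of the
K\"ahler form $e^{-f}\omega$. The potential is {\bf proper} when the periods
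of $\theta$ form an infinite cyclic group. Throughout, $M$ is compact and
connected, of dimension $n\geq 2$; for surfaces, see Remark~\ref{surfaces}.

\begin{definition}
A weight $\alpha\in\C$ is {\bf exceptional} if
$H^q(M,\Omega^p\otimes L_\alpha)\neq0$ for some $p,q$.
\end{definition}

Ornea, Verbitsky and Vuletescu proved the following generic vanishing
theorem.

\begin{theorem}[\cite{OVV}]\label{old}
On a compact LCK manifold with proper potential, the exceptional weights
form a discrete countable set.
\end{theorem}

They deduced the $d_{\alpha\theta}d^c_{\alpha\theta}$-lemma for generic
$\alpha$. Pan and Sheng \cite{PS} have since proved this generic lemma on
every compact LCK manifold, by means of the analytic Fredholm theorem.
Neither result identifies the weights which are excluded. These were known
for some Hopf manifolds, by the work of Ise \cite{Ise} and Mall
\cite{Mall}. Goto \cite{Goto} computed some of the groups on certain
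Vaisman manifolds, and showed that the lemma can fail at $\alpha=1$.

\subsection{The exceptional weights}

An LCK manifold with potential is the quotient of a punctured affine cone
by a linear contraction $\gamma$. Let $S\subset\C^*$ be the set of monomials
in the eigenvalues of $\gamma$. The Lee form has a distinguished period
$\tau>0$, and we put $\lambda=e^{-\tau\alpha}$. In the setting of
Theorem~\ref{old}, we prove that
\[
\alpha\text{ is exceptional}\quad\Longleftrightarrow\quad
\lambda\text{ or }\lambda^{-1}\text{ lies in }S\cup F,
\]
where $F$ is the spectrum of $\gamma$ on an explicit finite-dimensional
space attached to the vertex of the cone (Theorem~\ref{mainA}). The set $F$
cannot be omitted, and its contribution is not determined by $S$
(Example~\ref{exS}). For a potential which is not proper, we obtain the
same description for all but finitely many values of $\lambda$. In all
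cases, if $\alpha$ is exceptional, then a non-zero power of $\lambda$ lies
in $S$.

\subsection{Vanishing without exceptions}

Our second result applies to exceptional weights as well. Denote by
$\kappa(L)=\limsup_k\log h^0(M,L^k)/\log k$ {\bf the Iitaka dimension} of a
line bundle $L$. We show that, whenever $\Re\alpha>0$,
\[
H^q(M,\Omega^p\otimes L_\alpha)=0\qquad\text{if}\quad
q>\kappa(L_\alpha)+1\quad\text{or}\quad p+q>n+1 .
\]
In particular, all these groups vanish unless some power of $L_\alpha$ has
a section. For each $n$ and each $\kappa\in\{0,\dots,n-1\}$ there is an
example in which every other group is non-zero (Example~\ref{exsharp}). The
first bound holds for all irreducible flat bundles $V$ of positive degree,
with $\kappa(\det V)$ in place of $\kappa(L_\alpha)$ (Theorem~\ref{mainB}).

In Section~\ref{secBC} we pass to Bott--Chern cohomology. When $\lambda$ is
not a root of unity, the $d_{\alpha\theta}d^c_{\alpha\theta}$-lemma turns
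out to hold exactly when neither $\alpha$ nor $\bar\alpha$ is exceptional.

Like \cite{OVV}, we start from the exact sequence of the $\Z$-covering. We
then use the Zariski closure of the group generated by $\gamma$, as in
\cite{OVcones}, and apply to its torus the method by which Teleman
\cite{Tel} proved that quantization commutes with reduction. If $\gamma$ is
not diagonalizable, this method can miss the bound $\kappa+1$ by one. The
last degree needs a different argument, given in Subsection~\ref{step3}.

\section{The geometry of LCK manifolds with potential}

This section fixes the notation and describes how the symmetries of the
cone act on flat bundles.

\subsection{The algebraic cone}

A {\bf linear Hopf manifold} is the quotient of $\C^N\setminus0$ by an
invertible linear map whose eigenvalues have modulus less than one.

\begin{theorem}[\cite{OVpot,OVrank}]\label{embedding}
A compact LCK manifold with potential, of dimension at least $3$, embeds
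holomorphically in a linear Hopf manifold. If the potential is proper, the
embedding can be chosen so that $\theta$ is exact on the induced
$\Z$-covering.
\end{theorem}

\begin{remark}\label{surfaces}
For $n=2$ we \emph{assume} that $M$ embeds in a linear Hopf manifold. The
proof in \cite{OVV} likewise needs the Stein completion of the covering.
The assumption is a consequence of the global spherical shell conjecture
(see \cite{OVbook}), a proof of which has been announced in \cite{GSS}.
\end{remark}

Fix an embedding, and let $\tM\subset\C^N\setminus0$ be a connected
component of the preimage of $M$. Then $M=\tM/\langle\gamma\rangle$, where
$\gamma$ is linear, with eigenvalues $a_1,\dots,a_N$ satisfying
$0<|a_i|<1$. We may suppose that $\tM$ spans $\C^N$.

\begin{definition}
Let $S=\{a_1^{k_1}\cdots a_N^{k_N}: k_i\geq0\}$, and let
$\Lambda\subset\C^*$ be the group generated by $S$. {\bf The saturation} of
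$S$ is
\[
\widehat S=\{\lambda\in\Lambda:\ \lambda^k\in S\text{ for some }k\geq1\}.
\]
\end{definition}

Write the Jordan decomposition as $\gamma=\gamma_s\exp\nu$, with $\nu$
nilpotent and $\gamma_s=\diag(a_i)$ in coordinates $z_1,\dots,z_N$. The
Zariski closure of $\langle\gamma\rangle$ is $G=D\times U$, where $U$
consists of the maps $u_t=\exp(t\nu)$, $t\in\C$, and $D$ consists of the
diagonal matrices satisfying all the multiplicative relations among the
$a_i$. Evaluation at $\gamma_s$ identifies the character group of $D$ with
$\Lambda$.

Let $T$ be the identity component of $D$, let $\ft$ be its Lie algebra, and
let $\ft_\R$ be the real span of its cocharacters. Groups act on functions
and forms by pull-back. Denote by $w_i\in\ft_\R^*$ the weight of $z_i$, and
by $C$ the convex cone generated by the $w_i$. The element
$v=\diag(-\log|a_i|)$ lies in $\ft_\R$, and
\begin{equation}\label{sat}
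\lambda|_T(v)=-\log|\lambda|\quad(\lambda\in\Lambda),\qquad
\widehat S=\{\lambda\in\Lambda:\lambda|_T\in C\}.
\end{equation}
Since $w_i(v)>0$, only finitely many elements of $\widehat S$ lie outside
any given neighbourhood of $0$.

Call a primitive cocharacter $\xi$ of $T$ {\bf positive} if $w_i(\xi)>0$
for all $i$. Rational approximation of $v$ produces positive cocharacters.
If $\mu\in\ft_\R^*$ is non-zero and $\mu(v)\geq0$, it produces one with
$\mu(\xi)>0$.

\begin{lemma}[cf.\ \cite{OVcones}]
The set $X=\tM\cup\{0\}$ is an irreducible $G$-invariant affine variety.
\end{lemma}

\begin{proof}
By the Remmert--Stein theorem, $X$ is analytic. Let $I$ be the ideal of its
germ at $0$. Each space $(I+\m^k)/\m^k$ is preserved by $\gamma$, hence by
$G$. By Krull's intersection theorem, $I$ is $G$-invariant, and it is
generated by the homogeneous components of its elements with respect to a
positive cocharacter. These components are polynomials. Their zero set and
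$X$ are $\gamma$-invariant and have the same germ at $0$, so they coincide.
Finally, $X$ is irreducible because $\tM$ is smooth and connected.
\end{proof}

We write $R=\C[X]$. No monomial in the $z_i$ is zero in $R$.

\subsection{The quotient orbifold and the Lee form}\label{orbifold}

For a positive cocharacter $\xi$, the quotient $Y=\tM/\xi(\C^*)$ is a
projective orbifold of dimension $n-1$. Define $h>0$ on $\tM$ by
$\sum|z_i|^2h^{-w_i(\xi)}=1$. Then $h(\xi(t)x)=|t|^2h(x)$, and
$dd^c\log h$ is the pull-back of a K\"ahler form on $Y$, since the unit
sphere is strictly pseudoconvex.

If $E$ is a $\xi$-equivariant holomorphic bundle on $\tM$, its sections of
weight $k$ form an orbibundle $E_k=E_0\otimes\cO_Y(k)$ on $Y$, and
$\cO_Y(1)$ is positive. Hodge theory, Serre duality and the
Bochner--Kodaira--Nakano identity are valid on $Y$
(\cite{Baily}, \cite[\S5.4]{MM}). Hence so are the Nakano and
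Akizuki--Nakano theorems for a Hermitian orbibundle $\mathcal E$:
\begin{description}
\item[(N)] if $\mathcal E\otimes K_Y^{-1}$ is Nakano positive, then
$H^q(Y,\mathcal E)=0$ for $q>0$;
\item[(AN)] if the curvature of $\mathcal E$ is a K\"ahler form times the
identity, then $H^q(Y,\Omega^p_Y\otimes\mathcal E)=0$ for $p+q>n-1$.
\end{description}

By Borel's theorem, $T\times U$ fixes a point of $Y$. This point is a
$\xi$-orbit $O\cong\C^*$ in $\tM$, preserved by $T\times U$. The unipotent
group $U$ acts trivially on $O$.

The next lemma is a variant of results of \cite{OVlee}.

\begin{lemma}\label{oneforms}
Let $\beta$ be a closed complex 1-form on $M$. On $\tM$ one has
$\beta=\eta+d\rho$, where $\gamma^*\rho-\rho$ is constant and $\eta$ is the
sum of a closed holomorphic and a closed antiholomorphic form. The form
$\eta$ is $G$-invariant and vanishes on the $G$-orbits. It is real if
$\beta$ is real, and zero if $\beta$ is exact on $\tM$. For $\beta=\theta$,
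the constant $\tau=\gamma^*\rho-\rho$ is positive.
\end{lemma}

\begin{proof}
Since $c_1(\cO_Y(1))\ne0$, the Gysin sequence gives
$H^1(\tM,\C)=H^1(Y,\C)$. Thus the class of $\beta$ contains a unique
pull-back $\eta$ of the sum of a holomorphic and an antiholomorphic form on
$Y$, and both summands are closed. The class is fixed by $\gamma$ and by
the connected group $T\times U$, which together generate $G$. By
uniqueness, $\eta$ is $G$-invariant. By Cartan's formula, its value on a
fundamental vector field is constant, and this constant is zero along $O$.
Also $d\rho=\beta-\eta$ is $\gamma$-invariant.

Now let $\beta=\theta$, with $\rho$ real, and suppose that $\tau\leq0$.
Take a non-zero linear form $z$ with $\gamma^*z=az$, and put
$s=\tau/\log|a|\geq0$. The function $g=\log\psi-\rho+s\log|z|$, with the
last term omitted if $s=0$, descends to $M$. It attains its maximum at a
point where it is smooth. Near this point write $\theta=df$ and
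$\varphi=e^{-f}\psi$. Since $f-\rho$ is pluriharmonic,
$dd^cg=dd^c\log\varphi$. This form is positive on $\ker\partial\varphi$,
which is non-zero because $n\geq2$. That is impossible at a maximum.
\end{proof}

\subsection{Flat bundles}

Let $V$ be an irreducible flat bundle of rank $r$ on $M$, and let $P$ be
its pull-back to $\tM$. An element $\zeta\in\fg=\ft\oplus\C\nu$ acts on
$P$-valued forms as follows: pull back by $\exp\zeta$, and use parallel
transport along the paths $t\mapsto\exp(t\zeta)x$. We denote this operator
by $e^\zeta$. We obtain a holomorphic action of the vector group $\fg$ on
$P$, which commutes with $\gamma$ and with the connection.

If $\exp\zeta=\gamma^j$, then $(\gamma^j)^*e^{-\zeta}$ is a parallel
automorphism of $V$, hence a scalar. For $j=0$ this scalar is a root of
unity. Indeed, its $r$-th power is the holonomy of $\det V$ along a loop in
a $T$-orbit of $\tM$, and such a loop is torsion in $H_1(M,\Z)$ by
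Lemma~\ref{oneforms}.

Therefore a finite covering $T'$ of $T$ acts on $P$, and the kernel of
$T'\to T$ acts by a character. A character $\mu\in\ft^*_\Q$ of $T'$ which
extends it will be called {\bf admissible}; no other weights occur in
$P$-valued forms. Twisting the action by $\mu^{-1}$ gives a
$T$-equivariant bundle $P(\mu)$, whose invariant sections are the sections
of $P$ of weight $\mu$.

Fix $\ell\geq1$ and $\zeta_0\in\ft$ with $\gamma_s^\ell=\exp\zeta_0$, so
that $\Re\zeta_0=-\ell v$. Then
\begin{equation}\label{holonomy}
(\gamma^\ell)^*=c(V)\,e^{\zeta_0+\ell\nu},
\end{equation}
where the scalar $c(V)$ is the holonomy of $V$ along the loops
$\exp(t(\zeta_0+\ell\nu))x$, $0\leq t\leq1$, of $M$. The integral of
$\theta$ over such a loop is $\ell\tau$.

\begin{definition}
{\bf The degree} of $V$ is $\deg V=r\log|c(V)|/(\ell\tau)$. In particular,
$\deg L_\alpha=\Re\alpha$.
\end{definition}

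\begin{lemma}\label{algebraic}
The bundle $P$ has an algebraic structure for which $\gamma$ and
$T'\times U$ act algebraically. For every positive $\xi$ and every
admissible $\mu$, the weight $\mu$ part of the algebraic cohomology is
\begin{equation}\label{weightspace}
H^{p,q}_\mu:=H^q(\tM,\Omega^p\otimes P)_\mu
=H^q\bigl(Y,(\Omega^p_{\tM}\otimes P(\mu))_0\bigr)^T .
\end{equation}
This space is finite-dimensional, it is zero for $q\geq n$, and $U$ acts on
it unipotently.
\end{lemma}

\begin{proof}
After a twist, regard $P$ as $T$-equivariant. The map from $\tM$ to the
projective variety underlying $Y$ is affine. By GAGA, the sheaves $P_k$ and
the products $\cO_Y(j)\otimes P_k\to P_{j+k}$ are algebraic. So
$\bigoplus_kP_k$ is the direct image of an algebraic bundle with
analytification $P$, and \eqref{weightspace} holds. Since $\tM$ is
quasi-affine, this bundle is the sheaf associated with the $R$-module
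$\Gamma=\bigoplus_kH^0(Y,P_k)$. The module $\Gamma$ is the span of all
holomorphic weight sections, so it is independent of $\xi$ and preserved by
$\gamma$. The torus acts holomorphically, hence algebraically, on its
finite-dimensional summands.

It remains to show that $\nabla_\nu$ is nilpotent on these summands. As
$\nu$ is locally nilpotent on $R$, the generalized eigenspaces $\Gamma_c$
of $\nabla_\nu$ are $R$-submodules. They split $P$ into a direct sum of
subbundles. For $c\neq0$, each element of $\Gamma_c$ has the form
$\nabla_\nu s$, and therefore vanishes along $O$. The corresponding
subbundle has rank zero, so $\Gamma_c=0$. Thus $U$ acts algebraically on
$P$, and consequently it acts unipotently on cohomology.
\end{proof}

From now on, \emph{sheaf cohomology on $\tM$ is algebraic cohomology}.

\section{Weighted Dolbeault cohomology and the exceptional weights}

\subsection{Main results: the exceptional set and the vanishing theorem}

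Let $J^p$ be the quotient of $H^0(\tM,\Omega^p)$ by the restrictions of
polynomial $p$-forms on $\C^N$, and put
\[
J=\bigoplus_p\Bigl(J^p\oplus\bigoplus_{q=1}^{n-2}H^q(\tM,\Omega^p)\Bigr).
\]
This is the local cohomology of the K\"ahler differentials of $X$ at the
vertex, in degrees $1,\dots,n-1$. It is finite-dimensional. Indeed, $J^p$
is supported at $0$, and it is a finitely generated $R$-module because
$n\geq2$. For $1\leq q\leq n-2$, the group $H^q(Y,(\Omega^p_{\tM})_k)$
vanishes for large $|k|$, by (N) and Serre duality. Let $F$ be the finite
set of eigenvalues of $\gamma^*$ on $J$.

By Serre duality, $\alpha$ is exceptional if and only if $-\alpha$ is.

\begin{theorem}\label{mainA}
Let $M$ be a compact LCK manifold with potential. For $\alpha\in\C$, put
$\lambda=e^{-\tau\alpha}$.
\begin{description}
\item[(i)] If $\alpha$ is exceptional, then $\lambda$ or $\lambda^{-1}$
lies in $\widehat S$.
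\item[(ii)] There is $\alpha_0>0$ such that, for $\Re\alpha>\alpha_0$,
\[
\alpha\text{ is exceptional}\iff\lambda\in S\iff H^0(M,L_\alpha)\neq0,
\]
and $H^q(M,\Omega^p\otimes L_\alpha)=0$ for all $q\geq2$.
\item[(iii)] Suppose that $\theta$ is exact on $\tM$, as in the case of a
proper potential. Then an arbitrary $\alpha\in\C$ is exceptional if and
only if $\lambda$ or $\lambda^{-1}$ lies in $S\cup F$.
\end{description}
\end{theorem}

Since $\widehat S$ has no accumulation point in $\C^*$, part (i) contains
Theorem~\ref{old}.

\begin{theorem}\label{mainB}
Let $M$ be a compact LCK manifold with potential, and let $V$ be an
irreducible flat bundle on $M$ with $\deg V>0$.
\begin{description}
\item[(i)] $H^q(M,\Omega^p\otimes V)=0$ for all $p$ and all
$q>\kappa(\det V)+1$. In particular, all these groups vanish if
$\kappa(\det V)=-\infty$.
\item[(ii)] If the monodromy of $V$ lies in $\C^*\cdot\mathrm U(r)$, then
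$H^q(M,\Omega^p\otimes V)=0$ for $p+q>n+1$.
\end{description}
\end{theorem}

Both parts apply to $V=L_\alpha$ when $\Re\alpha>0$. Dually, for
$\Re\alpha<0$ the group $H^q(M,\Omega^p\otimes L_\alpha)$ vanishes if
$q<n-1-\kappa(L_{-\alpha})$ or $p+q<n-1$.

The proofs rest on four steps.

\medskip\noindent{\bf Step 1: reduction to weight spaces.}
The cohomology of $M$ is built from the spaces $H^{p,q}_\mu$ whose weight
$\mu$ is in resonance with the holonomy of $V$.

\medskip\noindent{\bf Step 2: passage to a quotient.}
The space $H^{p,q}_\mu$ is the cohomology of a coherent sheaf on the GIT
quotient $Z$ of $X$ by $T$ defined by $\mu$. So it vanishes for $q>\dim Z$.

\medskip\noindent{\bf Step 3: the top degree.}
If $U$ acts non-trivially on $Z$, it also vanishes for $q=\dim Z$.

\medskip\noindent{\bf Step 4: the Iitaka dimension.}
The bound obtained in Steps 2 and 3 is at most $\kappa(\det V)$.

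\subsection{Proof of Step 1: reduction to weight spaces}

Call an admissible $\mu$ {\bf resonant} if $c(V)e^{\mu(\zeta_0)}=1$. Taking
absolute values, we see that a resonant weight satisfies
\begin{equation}\label{resonant}
\mu(v)=\tau\deg V/r .
\end{equation}

\begin{proposition}\label{reduction}
There is an exact sequence
\[
0\to\bigoplus_\mu\coker\bigl(\gamma^*-1\,|\,H^{p,q-1}_\mu\bigr)
\to H^q(M,\Omega^p\otimes V)
\to\bigoplus_\mu\ker\bigl(\gamma^*-1\,|\,H^{p,q}_\mu\bigr)\to0,
\]
where $\mu$ runs over the resonant weights. It is equivariant under the
maximal compact subgroup $T_c$ of $T'$.
\end{proposition}

\begin{proof}
Consider the $T_c$-equivariant sequence of smooth Dolbeault complexes
\[
0\to\mathcal A^{p,\bullet}(M,V)\to\mathcal A^{p,\bullet}(\tM,P)
\xrightarrow{\gamma^*-1}\mathcal A^{p,\bullet}(\tM,P)\to0 .
\]
It is exact. Indeed, write a form as $s'+s''$, where $s'$ vanishes near
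infinity and $s''$ vanishes near the origin. Then the locally finite sum
$\sum_{j<0}(\gamma^j)^*s'-\sum_{j\geq0}(\gamma^j)^*s''$ is a preimage.

By averaging over $T_c$, the subcomplexes of weight $\mu$ also form an
exact sequence. The finite-dimensional space $H^q(M,\Omega^p\otimes V)$ is
the sum of its weight spaces, and these are computed by the subcomplexes on
the left.

To compute the cohomology of $\mathcal A^{p,\bullet}(\tM,P)_\mu$, use the
invariant Stein covering by the sets $\{z_i\neq0\}$. The \v Cech--Dolbeault
comparison and averaging reduce us to holomorphic cochains of weight $\mu$
under $T_c$, hence under $T'$. These are the $T$-invariant cochains of
$(\Omega^p_{\tM}\otimes P(\mu))_0$ for a Stein covering of $Y$. So the
cohomology is $H^{p,q}_\mu$.

The long exact sequences now give the statement, with sums over all $\mu$.
By \eqref{holonomy} and Lemma~\ref{algebraic}, the only eigenvalue of
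$(\gamma^\ell)^*$ on $H^{p,q}_\mu$ is $c(V)e^{\mu(\zeta_0)}$. Hence
$\gamma^*-1$ is invertible unless $\mu$ is resonant.
\end{proof}

For $V=L_\alpha$ we can be more precise. Write $\theta=\eta+d\rho$ as in
Lemma~\ref{oneforms}, and let $P_\alpha$ be the bundle $\tM\times\C$ with
the connection $d-\alpha\eta$. The group $G$ acts on $P_\alpha$ through the
first factor. This extends the action by parallel transport, because $\eta$
vanishes on the orbits. For $\lambda\in\Lambda$, let
$H^{p,q}_\lambda(P_\alpha)$ be the part of
$H^q(\tM,\Omega^p\otimes P_\alpha)$ on which $D$ acts by the character
$\lambda$. For $\lambda\notin\Lambda$, let it be zero.

\begin{corollary}\label{formula}
Put $\lambda=e^{-\tau\alpha}$, and let $j^{p,q}$ be the number of Jordan
blocks of the nilpotent operator $\nu$ on $H^{p,q}_\lambda(P_\alpha)$. Then
\[
\dim H^q(M,\Omega^p\otimes L_\alpha)=j^{p,q}+j^{p,q-1}.
\]
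\end{corollary}

\begin{proof}
Multiplication by $e^{-\alpha\rho}$ identifies the pull-back of $L_\alpha$
with $P_\alpha$, and turns $\gamma^*-1$ into $\lambda^{-1}\gamma^*-1$. On
the part of $D$-weight $\lambda'$, this operator is
$\lambda^{-1}\lambda'e^\nu-1$. It is invertible unless $\lambda'=\lambda$,
and then its kernel and cokernel have dimension $j^{p,q}$.
\end{proof}

\subsection{Proof of Step 2: passage to a quotient}

Let $\mu$ be admissible, with $\mu(\xi)>0$ for some positive $\xi$. For
$x\in X$, denote by $C_x$ the cone generated by those $w_i$ for which
$z_i(x)\neq0$. {\bf The semistable locus} is
\[
W=\{x\in X:\mu\in C_x\}\subset\tM .
\]
It is non-empty if and only if $\mu\in C$. In that case it has a good
quotient $\pi:W\to Z=\operatorname{Proj}\bigoplus_{k\geq0}R_{k\mu}$. The
morphism $\pi$ is affine, $Z$ is a normal projective variety on which $U$
acts, and the sheaf $\cF=(\pi_*(\Omega^p\otimes P))_\mu$ is coherent.

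The proof below adapts \cite[\S2]{Tel}, and uses the stratification of
Kirwan and Ness \cite{Kir}.

\begin{proposition}\label{GIT}
If $\mu\notin C$, then $H^{p,q}_\mu=0$ for all $p,q$. If $\mu\in C$, then
$H^{p,q}_\mu=H^q(Z,\cF)$.
\end{proposition}

\begin{proof}
Identify $\ft_\R$ with its dual by a rational scalar product for which
$\mu$ is a positive multiple of $\xi$. Then $(\mu,w_i)>0$ for all $i$. For
$x\in\tM$, let $\mu+\beta(x)$ be the point of $C_x$ nearest to $\mu$. The
vector $\beta=\beta(x)$ is characterized by
\begin{equation}\label{nearest}
\mu+\beta\in C_x,\qquad(\beta,C_x)\geq0,\qquad(\beta,\mu+\beta)=0 .
\end{equation}
It takes finitely many values, all rational. Also $\mu+\beta\neq0$, by the
choice of the scalar product.

Put $\Sigma_\beta=\{x:\beta(x)=\beta\}$, so that $\Sigma_0=W$. Let
$\beta\neq0$. If $y\in\tM$ is in the closure of $\Sigma_\beta$, then $C_y$
lies in the half-space $(\beta,\cdot)\geq0$, whose point nearest to $\mu$
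is $\mu+\beta$. So either $y\in\Sigma_\beta$ or $|\beta(y)|>|\beta|$. We can
therefore pass from $\tM$ to $W$ by removing the strata in order of
decreasing $|\beta|$, each being closed when it is removed. It suffices to
show that the cohomology of $\Omega^p\otimes P$ with supports in
$\Sigma_\beta$ has no part of weight $\mu$.

Regard a positive multiple of $\beta$ as a one-parameter subgroup. Let
$\Phi_\beta$ be the open subset of its fixed locus in $\tM$ given by
$\mu+\beta\in C_x$. By \eqref{nearest}, and because $\mu+\beta\neq0$, the
stratum $\Sigma_\beta$ is the set of points whose limit at $0$ under this
subgroup lies in $\Phi_\beta$. By Bia\l ynicki-Birula's theorem \cite{BB},
it is smooth, and it is a bundle of affine spaces over each component of
$\Phi_\beta$. If $\cN$ is its normal bundle, then along $\Phi_\beta$ the
dual $\cN^*$ is exactly the part of $\Omega^1_{\tM}$ of negative
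$\beta$-weight.

On each component of $\Sigma_\beta$, the only non-zero local cohomology
sheaf has an exhaustive increasing filtration with quotients
\[
E^{(k)}=(\Omega^p_{\tM}\otimes P)|_{\Sigma_\beta}\otimes\det\cN\otimes
\operatorname{Sym}^k\cN,\qquad k\geq0 .
\]
Along $\Phi_\beta$, the bundle $P$ has $\beta$-weight zero, because
transport along a constant path is trivial. The weights of $\cN$ are
positive. Those of $\Omega^p\otimes\det\cN$ are non-negative, because
$\det\cN$ cancels all the negative weights of $\Omega^1$.

Over an affine open subset of $\Phi_\beta$, the functions on $\Sigma_\beta$
have non-negative weights. By the graded Nakayama lemma, so do the sections
of $E^{(k)}$. A \v Cech computation shows that all $\beta$-weights in the
cohomology with supports are non-negative. But
$(\beta,\mu)=-|\beta|^2<0$.
\end{proof}

\subsection{Proof of Step 3: the top degree}\label{step3}

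We keep the notation of Step 2, with $\mu\in C$, and put $d=\dim Z$.

\begin{proposition}\label{top}
If $U$ acts non-trivially on $Z$, then $H^d(Z,\cF)=0$.
\end{proposition}

\begin{proof}
We represent a $U$-invariant linear functional on $H^d(Z,\cF)$ by a form
with logarithmic poles. We then show that this form is zero by following
the $U$-orbits to infinity.

\smallskip
\emph{(a) Reduction to an interior weight.}
Choose a cocharacter $\beta$ which is non-negative on $C$ and vanishes
exactly on the smallest face containing $\mu$. The limit at $0$ under
$\beta$ retracts $X$ onto the fixed locus $X'$, and $W$ onto
$W'=W\cap X'$. Thus $W'$ is smooth, irreducible and $U$-invariant, and its
quotient is $Z$.

A local section of $\cF$ is $\beta$-invariant, so, by passing to the limit,
it is determined by its pull-back to $W'$. Conversely, forms of weight
$\mu$ extend from $W'$ to $W$ locally over $Z$, because $\pi$ is affine.
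Hence $\cF$ does not change if we replace $X$ by $X'$. Replace also $T$ by
the quotient which acts effectively on $X'$, and $P(\mu)$ by the flat
subbundle of invariants of the kernel. Keeping the same letters, with
$n=\dim X$, we may assume that $T$ acts effectively and that $\mu$ is
interior to $C$. Irreducibility of $V$ will not be used.

\smallskip
\emph{(b) The dual form.}
The points of $W$ with closed orbit and trivial stabilizer now form a dense
open set $W^\circ$, on which $\pi$ is a principal bundle. Let $\omega_Z$ be
the sheaf of $d$-forms regular on the smooth locus of $Z$. Then
$H^d(Z,\cF)^*=\Hom(\cF,\omega_Z)$.

Suppose that this space is non-zero. As $U$ is unipotent, it contains a
$U$-invariant element $\phi\neq0$. Let $\iota$ denote contraction with a
basis of $\ft$. There is a unique holomorphic $P^*$-valued $(n-p)$-form
$\sigma$ on $W^\circ$, of weight $-\mu$, such that
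\[
\phi(s)=\iota(\sigma\wedge s).
\]
The form $\sigma$ is non-zero and $U$-invariant.

\smallskip
\emph{(c) The poles of $\sigma$ are logarithmic.}
Let $Ty$ be a closed orbit in $W$, with stabilizer $H$. By Luna's slice
theorem \cite{Luna}, the preimage $\cU$ of a small neighbourhood of
$\pi(y)$ is equivariantly biholomorphic to the preimage of a neighbourhood
of the origin under $T\times_H\C^m\to\C^m/\!/H$. Since characters of $H$
extend to $T$, we have
$T\times_H\C^m\cong\C^m\times(\C^*)^{n-m}$, with $T$ acting diagonally in
the coordinates $x_1,\dots,x_n$. We may take $\cU$ to be a Reinhardt
domain. Its points with $x_1\cdots x_m\neq0$ all have the same orbit type,
so they belong to $W^\circ$.

Extend a frame of weight sections of $P^*$ from $Ty$. After shrinking
$\cU$, we get a frame $\epsilon_j$ of weight sections on $\cU$. Their
weights vanish on the Lie algebra of $H$, which acts trivially on $P_y$. So
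does $\mu$, since $\mu\in C_y$.

For $b\in\Z^n$, write $\bar b=(b_1,\dots,b_m)$. The map $b\mapsto\bar b$
identifies the exponents of the $T$-invariant Laurent monomials with the
lattice $\Xi\subset\Z^m$ of exponents of the $H$-invariant ones. Put
$Q=\Xi_\R\cap\R^m_{\geq0}$. An invariant polynomial separates a general
orbit from the divisor $x_1\cdots x_m=0$, so $Q$ contains a vector with all
entries positive. Such vectors therefore form its interior in $\Xi_\R$.
Near $\pi(y)$, the variety $Z$ is the toric variety of $Q\cap\Xi$. By the
description of the canonical sheaf of a toric variety \cite{Dan}, a section
of $\omega_Z$ is a series in the forms
$x^e\,\iota(\bigwedge_i dx_i/x_i)$ with $\bar e$ in the \emph{interior} of
$Q$.

Expand $\sigma$ in a Laurent series, and suppose that the term
$x^b\,(dx_I/x_I)\otimes\epsilon_j$ occurs. The weight of $x^b$ vanishes on
the Lie algebra of $H$, so $\bar b\in\Xi_\R$. We claim that $\bar b\in Q$.
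Otherwise, the inner normal of some facet of $Q$ is negative on $\bar b$.
Let $x^e$ be an invariant monomial such that $\bar e$ is a large multiple
of a point in the relative interior of that facet. Then $\bar e-\bar b$ is
interior to $Q$, so all its entries are at least $1$. If $I'$ is the
complement of $I$, the form
\[
s=x^{e-b}\,(dx_{I'}/x_{I'})\otimes\epsilon_j^*
\]
is holomorphic on $\cU$ and has weight $\mu$. But $\phi(s)$ contains the
monomial $x^e$, and $\bar e$ is on the boundary of $Q$. This contradiction
proves the claim. Consequently,
\begin{equation}\label{log}
\sigma=\sum f_{I,j}\,\frac{dx_I}{x_I}\otimes\epsilon_j,
\qquad f_{I,j}\text{ holomorphic on }\cU .
\end{equation}
The sets $\cU$ cover $W$.

\smallskip
\emph{(d) The limit along $U$.}
Let $\delta_i\geq0$ be the degree of the polynomial $t\mapsto z_i(u_tx)$
for general $x\in X$. Linear programming duality gives
\[
\min\{\mu(\zeta):w_i(\zeta)\geq\delta_i\text{ for all }i\}
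=\max\Bigl\{\sum y_i\delta_i:\ y_i\geq0,\ \sum y_iw_i=\mu\Bigr\},
\]
both problems being feasible. Take rational optimal solutions $\zeta$ and
$(y_i)$. Then $w_i(\zeta)=\delta_i$ whenever $y_i>0$. If the common value
were zero, each monomial of weight $k\mu$ would involve only $U$-invariant
coordinates, and $U$ would act trivially on $Z$. Hence $\mu(\zeta)>0$.

Choose $k\geq1$ such that $k\zeta$ is a cocharacter $\chi$, and put
$g_t=\chi(t)\,u_{1/t^k}$. The functions
\[
z_i(g_tx)=t^{kw_i(\zeta)}z_i(u_{1/t^k}x)
\]
are polynomials in $t$. For general $x$, those with $y_i>0$ do not vanish
at $t=0$. Thus $(t,x)\mapsto g_tx$ extends holomorphically to $t=0$, and
$g_0x\in W$ for general $x$. Choose a small ball in $W^\circ$ which $g_t$
maps into one of the sets $\cU$ for all small $t$. Since $\sigma$ is
$U$-invariant of weight $-\mu$,
\begin{equation}\label{growth}
g_t^*\sigma=t^{-k\mu(\zeta)}\sigma,\qquad 0<t\leq1 .
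\end{equation}

On the ball, write $x_i(g_tx)=t^{k_i}h_i(t,x)$ with
$h_i(0,\cdot)\not\equiv0$. Then $g_t^*(dx_i/x_i)=d_xh_i/h_i$ stays bounded
as $t\to0$, at a general point $x$. The parallel transport from $g_tx$ to
$x$ also stays bounded, because the path $t\mapsto g_tx$ extends smoothly
to $t=0$ inside $W$. By \eqref{log}, the left side of \eqref{growth} is
bounded at $x$. Since $\mu(\zeta)>0$, we get $\sigma(x)=0$. Hence
$\sigma=0$, a contradiction.
\end{proof}

\subsection{Proof of Step 4: the Iitaka dimension}

\begin{proposition}\label{iitaka}
Let $\deg V>0$, and let $\mu\in C$ be resonant. Then
$\kappa(\det V)\geq d$ if $U$ acts trivially on $Z$, and
$\kappa(\det V)\geq d-1\geq0$ otherwise.
\end{proposition}

\begin{proof}
Put $L=(\det V)^m$ and $\mu'=mr\mu$, so that $c(L)e^{\mu'(\zeta_0)}=1$. For
$m$ sufficiently divisible, $L$ is the trivial bundle with a connection
$d-\beta$, and the functions of weight $\mu'$ on $W$ form an ample line
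bundle on $Z$.

By Lemma~\ref{oneforms}, the pull-back $P'$ of $L$ to $\tM$ has a smooth,
nowhere vanishing, $T$-invariant section. So all stabilizers act trivially
on its fibres, and by Kempf's descent lemma (see \cite[\S3]{Tel}) it
descends to a line bundle on $Z$. The same section trivializes this bundle
topologically. Since ampleness is a numerical property, $P'(\mu')$ descends
to an ample line bundle $A$. By Proposition~\ref{GIT},
\[
H^0(Z,A^k)=H^0(\tM,P'^{\,k})_{k\mu'},\qquad k\geq1 .
\]

The section ring of $A$ is finitely generated, and $\nabla_\nu$ is a
locally nilpotent derivation of it. Hence the Jordan blocks of $\nabla_\nu$
in degree $k$ have size $O(k)$. For large $k$, its kernel in degree $k$
therefore has dimension at least $\varepsilon k^{d-1}$, with
$\varepsilon>0$. If $U$ acts trivially on $Z$, then $\nabla_\nu$ is a
nilpotent endomorphism of the line bundle $A$. It is then zero, and the
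kernel has dimension at least $\varepsilon k^d$.

By \eqref{holonomy}, the elements of the kernel are $\gamma^\ell$-invariant.
They are thus sections of $L^k$ on the finite covering
$\tM/\langle\gamma^\ell\rangle$ of $M$. The Iitaka dimension does not change
under pull-back to a finite covering \cite[Theorem 5.13]{Ueno}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $\mu$ be resonant. By \eqref{resonant} we have $\mu(v)>0$, so there is
a positive $\xi$ with $\mu(\xi)>0$.

(i) By Propositions~\ref{GIT}, \ref{top} and \ref{iitaka},
$H^{p,q}_\mu=0$ for $q>\kappa(\det V)$. Now apply
Proposition~\ref{reduction}.

(ii) Here $V$ is the tensor product of a unitary flat bundle and a line
bundle with connection $d-\beta$, where $\beta$ is real. On $\tM$, the
second factor is isomorphic to the trivial bundle with connection $d-\eta$,
as in Lemma~\ref{oneforms}. The constant metric on this bundle has zero
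Chern curvature, because $\eta^{0,1}$ is closed. So $P$ has a
$T'$-invariant Hermitian metric with zero Chern curvature. The metric
$|s|^2h^{-\mu(\xi)}$ on the orbibundle $P(\mu)_0$ then satisfies the
hypothesis of (AN). Contraction with $\xi$ gives an exact sequence
\begin{equation}\label{euler}
0\to\Omega^p_Y\to(\Omega^p_{\tM})_0\to\Omega_Y^{p-1}\to0 .
\end{equation}
Together with \eqref{weightspace}, it shows that $H^{p,q}_\mu=0$ for
$p+q>n$. Proposition~\ref{reduction} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Corollary~\ref{formula}, $\alpha$ is exceptional if and only if some
$H^{p,q}_\lambda(P_\alpha)$ is non-zero.

(i) By Serre duality we may assume $\Re\alpha\geq0$. We have
$\lambda\in\Lambda$, and $\mu=\lambda|_T$ satisfies $\mu(v)\geq0$. Either
$\mu=0$, or $\mu(\xi)>0$ for some positive $\xi$ and Proposition~\ref{GIT}
applies. In both cases $\mu\in C$, so $\lambda\in\widehat S$ by \eqref{sat}.

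(ii) By (i), we only have to consider $\lambda\in\widehat S$. Fix a
positive $\xi$ and put $k=\lambda|_T(\xi)$. Since $\xi$ and $v$ are both
positive on the $w_i$, we have $k\geq\varepsilon\Re\alpha$ for a fixed
$\varepsilon>0$.

Each $P_{\alpha'}$, $\alpha'\in\C$, descends to a line bundle on $Y$ with
zero Chern curvature. By (N), there is $k_0$, independent of $\alpha'$,
such that $(\Omega^p_{\tM}\otimes P_{\alpha'})_k$ has no higher cohomology
for $k\geq k_0$. Increase $k_0$ so that it exceeds all $\xi$-weights of
$J$, and take $\alpha_0=k_0/\varepsilon$. The vanishing for $q\geq2$
follows from Corollary~\ref{formula}.

As $\alpha'$ varies, the Dolbeault complexes of
$(\Omega^p_{\tM}\otimes P_{\alpha'})_k$ form a continuous family of
elliptic complexes, invariant under the maximal compact subgroup of $D$.
The multiplicity of the fixed character $\lambda$ in their index is
constant. Therefore
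\[
\dim H^{p,0}_\lambda(P_\alpha)=\dim H^0(\tM,\Omega^p)_\lambda .
\]
By the choice of $k_0$, the space on the right is spanned by monomial
forms. It is zero for all $p$ if $\lambda\notin S$, and it is non-zero for
$p=0$ if $\lambda\in S$.

(iii) Now $\eta=0$ and $P_\alpha=\cO$. So $\alpha$ is exceptional if and
only if $\lambda$ is an eigenvalue of $\gamma^*$ on some
$H^q(\tM,\Omega^p)$ with $q\leq n-1$. The eigenvalues which occur for
$q\leq n-2$ form exactly the set $S\cup F$. If $\lambda$ occurs for
$q=n-1$, then $H^n(M,\Omega^p\otimes L_\alpha)\neq0$ by
Corollary~\ref{formula}. By Serre duality,
$H^0(M,\Omega^{n-p}\otimes L_{-\alpha})\neq0$, and so
$\lambda^{-1}\in S\cup F$. Conversely, if $\lambda^{-1}\in S\cup F$, then
$-\alpha$ is exceptional, and hence so is $\alpha$.
\end{proof}

\subsection{Sharpness of the bounds}

Let $A$ be a positive Hermitian line bundle on a projective manifold $Y$ of
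dimension $n-1$. Let $\tM$ be the complement of the zero section in
$A^{-1}$, embedded by homogeneous generators of the section ring of $A$.
Fix $0<a<1$, and let $\gamma$ be multiplication by $a$, possibly composed
with an isometric automorphism of $(Y,A)$. The squared norm is a proper
potential for $M=\tM/\langle\gamma\rangle$, with $\tau=-2\log a$. The weight
$\alpha=1/2$ corresponds to $\lambda=a$. Below, $B$ is a curve of genus
two.

\begin{example}\label{exsharp}
Let $0\leq\kappa\leq n-1$ and $Y=B^\kappa\times(\mathbb P^1)^{n-1-\kappa}$.
Let $A$ be the exterior product of the bundles $K_B$ and
$T_{\mathbb P^1}$. Compose multiplication by $a$ with rotations of the
factors $\mathbb P^1$, through angles which, together with $\pi$, are
linearly independent over $\Q$. The eigenvalue $a$ then selects the
rotation-invariant classes of degree one.

In degree one, the de Rham differential splits \eqref{euler} tensored with
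$A$, by Cartan's formula. The polynomial $\sum h^{p,q}x^py^q$ equals
$2+3x+y$ for $(B,K_B)$. For the rotation-invariant cohomology of
$(\mathbb P^1,T_{\mathbb P^1})$ it equals $1+x$. By the K\"unneth formula
and Corollary~\ref{formula},
\[
\sum_{p,q}\dim H^q(M,\Omega^p\otimes L_{1/2})\,x^py^q
=(1+x)^{n-\kappa}(1+y)(2+3x+y)^\kappa .
\]
Also $H^0(M,L_{k/2})=H^0(B,K_B^k)^{\otimes\kappa}$, so
$\kappa(L_{1/2})=\kappa$. For $0\leq p,q\leq n$, the coefficient of
$x^py^q$ is positive exactly when $q\leq\kappa+1$ and $p+q\leq n+1$. Thus
no bidegree can be added to Theorem~\ref{mainB}.
\end{example}

\begin{example}\label{exS}
For the Hopf manifold with $\gamma=\diag(a^2,a^3,\dots,a^3)$, we have
$S=\{1,a^2,a^3,a^4,\dots\}$, $\widehat S=S\cup\{a\}$ and $J=0$. The
exceptional values of $\lambda$ form the set $S\cup S^{-1}$.

Next, let $A_0$ be a line bundle of degree one on $B$ without sections.
Take $Y=B^{n-1}$, $A=A_0^{\boxtimes(n-1)}$ and $\gamma=a$. By
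Riemann--Roch, $A_0^k$ has sections for all $k\geq2$, so $S$ is the same as
before. However, $H^0(Y,K_Y\otimes A)\neq0$, so $\lambda=a$ is exceptional.
The exceptional values now form the set $\widehat S\cup\widehat S^{-1}$.
Thus the bound in Theorem~\ref{mainA}(i) is attained, and $S$ alone does
not determine the exceptional set.
\end{example}

\begin{example}
The hypothesis on the monodromy in Theorem~\ref{mainB}(ii) cannot be
dropped. The uniformization of $B$ gives an irreducible self-dual flat
bundle $V_0$ of rank two, which contains a square root $A_0$ of $K_B$ as a
holomorphic subbundle. Take $Y=B^{n-1}$, $A=A_0^{\boxtimes(n-1)}$ and
$\gamma=a$. As a holomorphic bundle, $L_{1/2}$ is the pull-back of $A$. The
flat bundle $V=V_0^{\boxtimes(n-1)}\otimes L_{1/2}$ is irreducible of
positive degree, and $H^0(M,V^*)\neq0$. Hence
$H^n(M,\Omega^n\otimes V)\neq0$.
\end{example}

\section{Weighted Bott--Chern cohomology and the $dd^c$-lemma}\label{secBC}

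{\bf The weighted Bott--Chern group} $H^{p,q}_{BC}(M,L_\alpha)$ is the
space of $d_{\alpha\theta}$-closed $(p,q)$-forms modulo the image of
$d_{\alpha\theta}d^c_{\alpha\theta}$. Put
$h^{p,q}(\alpha)=\dim H^q(M,\Omega^p\otimes L_\alpha)$; these numbers are
given by Corollary~\ref{formula}. The following result extends the generic
vanishing of \cite[Corollary 4.2]{OVV} to a formula valid at exceptional
weights.

\begin{theorem}\label{BC}
Let $M$ be a compact LCK manifold with potential, and suppose that
$e^{-\tau\alpha}$ is not a root of unity. Then the cohomology of
$d_{\alpha\theta}$ vanishes, and
\[
\dim H^{p,q}_{BC}(M,L_\alpha)
=\sum_{j<p}(-1)^{p-1-j}h^{j,q}(\alpha)
+\sum_{j<q}(-1)^{q-1-j}h^{j,p}(\bar\alpha).
\]
\end{theorem}

\begin{proof}
Write $d_{\alpha\theta}=\partial_\alpha+\bar\partial_\alpha$. We first show
that the complex $(H^q(M,\Omega^\bullet\otimes L_\alpha),\partial_\alpha)$
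is exact. If $\Re\alpha=0$, it is zero by Theorem~\ref{mainA}(i), because
the elements of $\widehat S$ of modulus one are roots of unity.

For $\Re\alpha\neq0$ we use Cartan's formula, as in \cite[\S3.4]{OVV}.
Regard $v$ as a holomorphic vector field on $M$. The contraction $i_v$
anticommutes with $\bar\partial_\alpha$, and
\[
\Lie_v=\partial_\alpha i_v+i_v\partial_\alpha,\qquad
\Lie_{\bar v}=\bar\partial_\alpha i_{\bar v}+i_{\bar v}\bar\partial_\alpha .
\]
On forms of $T_c$-weight $\mu$, one has $\Lie_v-\Lie_{\bar v}=\mu(v)$. By
Proposition~\ref{reduction} and \eqref{resonant}, the operator
$\partial_\alpha i_v+i_v\partial_\alpha$ acts on Dolbeault cohomology as
the non-zero scalar $\tau\Re\alpha$. This proves exactness.

The same holds for $\bar\alpha$, and complex conjugation exchanges
$\partial_\alpha$ with $\bar\partial_{\bar\alpha}$. So both spectral
sequences of the double complex of $L_\alpha$-valued forms have $E_2=0$. In
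particular, its total cohomology vanishes.

A bounded double complex of vector spaces is a direct sum of squares and
zigzags \cite{Ste}. A zigzag of odd length survives to $E_\infty$, and one
of length $2k$ survives to $E_k$ in one of the two spectral sequences.
Hence only squares and single arrows occur here. Squares have no
Bott--Chern cohomology, and an arrow contributes one dimension at its
target. The number of $\partial_\alpha$-arrows ending in bidegree $(p,q)$
is the rank of
\begin{equation}\label{rank}
\partial_\alpha:H^q(M,\Omega^{p-1}\otimes L_\alpha)\to
H^q(M,\Omega^p\otimes L_\alpha).
\end{equation}
By exactness, this rank is the first sum in the statement. By conjugation,
the second sum counts the $\bar\partial_\alpha$-arrows.
\end{proof}

We say that {\bf the $d_{\alpha\theta}d^c_{\alpha\theta}$-lemma} holds in
bidegree $(p,q)$ if every $d_{\alpha\theta}$-exact $(p,q)$-form is
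$d_{\alpha\theta}d^c_{\alpha\theta}$-exact.

\begin{corollary}
Keep the assumptions of Theorem~\ref{BC}.
\begin{description}
\item[(i)] The $d_{\alpha\theta}d^c_{\alpha\theta}$-lemma holds in all
bidegrees if and only if neither $\alpha$ nor $\bar\alpha$ is exceptional.
\item[(ii)] For every $\alpha$ with $\Re\alpha>0$, it holds when
$p+q>n+1$. For every $\alpha$ with $\Re\alpha<0$, it holds when $p+q<n$.
\end{description}
\end{corollary}

\begin{proof}
Closed forms are exact, so the lemma in bidegree $(p,q)$ is equivalent to
$H^{p,q}_{BC}(M,L_\alpha)=0$. The maps \eqref{rank} form exact complexes,
so they all vanish if and only if $\alpha$ is not exceptional. The same is
true for $\bar\alpha$, which gives (i). In the first case of (ii), the
target of \eqref{rank} is zero by Theorem~\ref{mainB}(ii). In the second
case, its source is zero by Serre duality. The same applies to $\bar\alpha$,
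with $p$ and $q$ exchanged.
\end{proof}

\end{document}
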